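\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rk}[theo]{Remark}

\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\NN}{\mathrm{NN}}
\newcommand{\emp}{\widehat{\mu}_{\mathbf{X}_n}}
\newcommand{\rew}[1]{\widehat{\mu}_{\mathbf{X}'_m}^{(#1)}}

\title[Convergence rate of Nearest Neighbor reweighting]{A short proof of the Wasserstein convergence rate\\ of Nearest Neighbor reweighting under covariate shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

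\begin{abstract}
When a sample is reweighted so as to be closest, in Wasserstein distance, to a second sample with another law, a theorem of Reygner and Touboul gives the exact asymptotics of the expected transport cost. Neither law needs to have a bounded support or to be absolutely continuous with respect to the other. We give a short proof of this theorem under its original assumptions. The product of two elementary inequalities yields one tail bound, valid at all distances, and the theorem follows from a single application of dominated convergence. We also recover the accompanying consistency theorem, and the rate for $k$ neighbors with a smaller constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reweighting under covariate shift}

This note is concerned with the approximation of one empirical measure on $\R^d$ by a reweighted version of another. The data consist of two independent i.i.d.\ samples:
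\begin{itemize}
  \item a \emph{training} sample $\mathbf{X}'_m=(X'_1,\ldots,X'_m)$ with law $\mu_{X'}$;
  \item an \emph{evaluation} sample $\mathbf{X}_n=(X_1,\ldots,X_n)$ with law $\mu_X$ and empirical measure $\emp$.
\end{itemize}
Moving each $X_i$ to its \emph{Nearest Neighbor} (NN) in the training sample produces a measure $\rew{1}$, which minimizes the Wasserstein distance $W_q$ to $\emp$ among the probability measures carried by $\mathbf{X}'_m$. The main theorem of Reygner and Touboul~\cite[Theorem~3.8]{RT} states that, if $\mu_{X'}$ has a suitable density $p_{X'}$ near the support of $\mu_X$ and explicit moment conditions hold, then
\begin{equation}\label{eq:main}
  \lim_{m\to+\infty} m^{q/d}\,\Exp\left[W_q^q\left(\emp,\rew{1}\right)\right] = \frac{\Gamma(1+q/d)}{v_d^{q/d}}\,\Exp\left[\frac{1}{p_{X'}(X)^{q/d}}\right],
\end{equation}
where $X\sim\mu_X$ and $v_d$ is the volume of the unit ball.

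The value of the limit is classical in \emph{random quantization}~\cite{Zador,GL}. The difficulty is to exchange the limit and the expectation when the supports are unbounded. The assumptions provide a lower bound on the mass of small balls and a weak upper bound on the mass at infinity. In~\cite{RT}, short and long distances are accordingly treated apart, and most of the proof is spent showing that the long ones are negligible.

Our observation is that the two bounds can be \emph{multiplied}. Since $\min(r,r')\max(r,r')=rr'$, the threshold between short and long distances drops out, and what remains is
\begin{equation}\label{eq:intro}
  \Pr(|x-X'_1|>r)^{N} \le \frac{1}{1+(r/L(x))^d} \qquad \text{for all $r\ge0$.}
\end{equation}
Here $N$ is a constant, and the moment condition of~\cite{RT} says exactly that the scale $L$ satisfies $\Exp[L(X)^q]<+\infty$. Because $(1+u/m)^m$ increases with $m$, this bound directly supplies a dominating function for~\eqref{eq:main}. No result from~\cite{RT}, or from the quantization and NN literature, is used in the proofs.

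\subsection{Outline of the article} Section~\ref{sec:wass} expresses the expected transport cost as an integral. In Section~\ref{sec:analysis}, the results are stated in Subsections~\ref{ss:consist} and~\ref{ss:rates}, proved in Subsection~\ref{ss:proofs}, and compared with earlier work in Subsection~\ref{ss:comments}.

\subsection{Notation} Throughout, $q\in[1,+\infty)$ and $|\cdot|$ is an arbitrary norm on $\R^d$. The closed ball with center $x$ and radius $r$ is $B(x,r)$, and its Lebesgue measure is $v_dr^d$. The symbols $\wedge$ and $\vee$ stand for minimum and maximum. The support $\supp(\nu)$ of a probability measure $\nu$ consists of the points $x$ such that $\nu(B(x,r))>0$ for every $r>0$; it has full measure. Last, $X$ and $X'$ are random variables with laws $\mu_X$ and $\mu_{X'}$.

\section{Wasserstein distance and NN distance}\label{sec:wass}

For probability measures $\mu$ and $\nu$ on $\R^d$, the quantity $W_q^q(\mu,\nu)$ is the infimum of the cost $\int|x-x'|^q\,\dd\gamma(x,x')$ over all couplings $\gamma$ of $\mu$ and $\nu$. Let $\NN^{(1)}(x),\ldots,\NN^{(m)}(x)$ be the training points sorted by increasing distance to $x$. Ties are resolved by the indices, and the rule plays no role below. For $1\le k\le m$, we set
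\begin{equation*}
  \emp := \frac1n\sum_{i=1}^n\delta_{X_i}, \qquad \rew{k} := \frac{1}{kn}\sum_{i=1}^n\sum_{l=1}^k\delta_{\NN^{(l)}(X_i)}.
\end{equation*}
By independence, the \emph{NN distance} $R_m(x):=\min_{j\le m}|x-X'_j|$ satisfies
\begin{equation*}
  \Pr(R_m(x)>r)=S(x,r)^m, \qquad\text{where}\quad S(x,r):=\Pr(|x-X'|>r).
\end{equation*}
Tonelli's theorem therefore gives, in $[0,+\infty]$,
\begin{equation}\label{eq:Dm}
  D_m := \Exp\left[R_m(X_1)^q\right] = \int_{\R^d}\int_0^{+\infty} S(x,r)^m\,qr^{q-1}\,\dd r\,\dd\mu_X(x).
\end{equation}
This number does not depend on $n$.

\begin{prop}[Reduction to the NN distance]\label{prop:red}
For all $n\ge1$ and $1\le k\le m$,
\begin{equation*}
  \Exp\left[W_q^q\left(\emp,\rew{1}\right)\right] = D_m \qquad\text{and}\qquad \Exp\left[W_q^q\left(\emp,\rew{k}\right)\right] \le D_{\lfloor m/k\rfloor}.
\end{equation*}
\end{prop}

Neither part is new. The identity comes from~\cite[Proposition~2.2]{RT}. The inequality, which is not needed for~\eqref{eq:main}, is the block argument used for $k$-NN regression in~\cite[Chapter~6]{GKKW}.

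\begin{proof}
Sharing the mass of each $X_i$ equally between its first $k$ neighbors defines a coupling, so that
\begin{equation}\label{eq:coupling}
  W_q^q\left(\emp,\rew{k}\right) \le \frac{1}{kn}\sum_{i=1}^n\sum_{l=1}^k\left|X_i-\NN^{(l)}(X_i)\right|^q.
\end{equation}
For $k=1$ this is an equality, because any coupling of $\emp$ with a measure carried by $\mathbf{X}'_m$ moves the mass at $X_i$ by at least $R_m(X_i)$. Taking expectations gives the identity.

For general $k$, choose $k$ disjoint blocks of $\lfloor m/k\rfloor$ indices in $\{1,\ldots,m\}$. The inner sum in~\eqref{eq:coupling} adds up the $k$ smallest of the numbers $|X_i-X'_j|^q$, $1\le j\le m$. It is thus at most the sum of their minima over the $k$ blocks, and each of these minima has expectation $D_{\lfloor m/k\rfloor}$.
\end{proof}

\section{Analysis of the expected Wasserstein distance}\label{sec:analysis}

The four assumptions of this section are Assumptions~3.1, 3.2, 3.6 and~3.7 of~\cite{RT}.

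\subsection{Consistency}\label{ss:consist} For the cost to vanish, the training law must reach every point of $\supp(\mu_X)$, and its tail must not be too heavy.

\begin{ass}[Support condition]\label{ass:supp}
The support of $\mu_{X'}$ contains that of $\mu_X$.
\end{ass}

\begin{ass}[Min-integrability]\label{ass:integ}
For some integer $m_0\ge1$, the constant $C:=\Exp[\min_{j\le m_0}|X'_j|]$ is finite.
\end{ass}

\begin{theo}[Consistency, {\cite[Theorem~3.3]{RT}}]\label{theo:consist}
Suppose that Assumptions~\ref{ass:supp} and~\ref{ass:integ} are satisfied and that $\Exp[|X|^q]<+\infty$. If $(k_m)_{m\ge1}$ are positive integers with $k_m/m\to0$, then
\begin{equation*}
  \lim_{m\to+\infty}\ \sup_{n\ge1}\ \Exp\left[W_q^q\left(\emp,\rew{k_m}\right)\right]=0.
\end{equation*}
\end{theo}

\subsection{Rates of convergence}\label{ss:rates} The exact rate requires a quantitative form of Assumption~\ref{ass:supp}. Its second part is the \emph{strong minimal mass assumption} of Gadat, Klein and Marteau~\cite{GKM}.

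\begin{ass}[Strong support condition]\label{ass:ssupp}
There are an open set $U\supset\supp(\mu_X)$ and constants $\kappa\in(0,1]$, $r_\kappa>0$ with the following properties:
\begin{enumerate}[label=(\roman*),ref=\roman*]
  \item\label{it:dens} the restriction of $\mu_{X'}$ to $U$ has a Lebesgue density $p_{X'}$, positive and continuous on $U$;
  \item\label{it:mass} $\mu_{X'}(B(x,r))\ge\kappa v_d\,p_{X'}(x)\,r^d$ whenever $x\in U$ and $0\le r\le r_\kappa$.
\end{enumerate}
\end{ass}

\begin{ass}[Moments]\label{ass:mom}
The random variable $(1+|X|^q)\,p_{X'}(X)^{-q/d}$ is integrable.
\end{ass}

\begin{theo}[Exact rate for $k=1$, {\cite[Theorem~3.8]{RT}}]\label{theo:rates}
Under Assumptions~\ref{ass:integ}, \ref{ass:ssupp} and~\ref{ass:mom}, and whatever the value of $n$,
\begin{equation*}
  \lim_{m\to+\infty} m^{q/d}\,\Exp\left[W_q^q\left(\emp,\rew{1}\right)\right] = \frac{\Gamma(1+q/d)}{v_d^{q/d}}\,\Exp\left[\frac{1}{p_{X'}(X)^{q/d}}\right].
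\end{equation*}
\end{theo}

We deduce Theorem~\ref{theo:rates} from the following precise form of~\eqref{eq:intro}.

\begin{lem}[Tail bound]\label{lem:tail}
Under Assumptions~\ref{ass:integ} and~\ref{ass:ssupp}, set
\begin{equation*}
  N:=dm_0, \qquad L(x):=\frac{|x|+C+r_\kappa}{r_\kappa\left(\kappa v_d\,p_{X'}(x)\right)^{1/d}}.
\end{equation*}
Then, for all $x\in U$ and $r\ge0$,
\begin{equation*}
  S(x,r)\le\left(1+\frac{r^d}{L(x)^d}\right)^{-1/N}.
\end{equation*}
\end{lem}

The case of several neighbors follows from the case $k=1$.

\begin{cor}[Rate for $k$-NN]\label{cor:k}
In the setting of Theorem~\ref{theo:rates}, if $(k_m)_{m\ge1}$ are positive integers with $k_m/m\to0$, then
\begin{equation*}
  \limsup_{m\to+\infty}\left(\frac{m}{k_m}\right)^{q/d}\Exp\left[W_q^q\left(\emp,\rew{k_m}\right)\right] \le \frac{\Gamma(1+q/d)}{v_d^{q/d}}\,\Exp\left[\frac{1}{p_{X'}(X)^{q/d}}\right].
\end{equation*}
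\end{cor}

In~\cite[Corollary~3.9]{RT}, this bound carries an extra factor $c_{d,q}>1$ and the sequence $(k_m)$ is assumed to be nondecreasing.

\subsection{Proofs}\label{ss:proofs} We start with Lemma~\ref{lem:tail} and Theorem~\ref{theo:rates}, which do not rely on Theorem~\ref{theo:consist}.

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Write $S=S(x,r)\in[0,1]$. By Markov's inequality and the triangle inequality,
\begin{equation}\label{eq:markov}
  rS^{m_0} = r\,\Pr(R_{m_0}(x)>r) \le \Exp[R_{m_0}(x)] \le |x|+C.
\end{equation}
This gives the first of the two inequalities
\begin{equation*}
  (r\vee r_\kappa)^d\,S^{N}\le(|x|+C+r_\kappa)^d, \qquad\qquad \kappa v_d\,p_{X'}(x)\,(r\wedge r_\kappa)^d\le 1-S.
\end{equation*}
The second is Assumption~\ref{ass:ssupp}~\eqref{it:mass} for the ball $B(x,r\wedge r_\kappa)\subset B(x,r)$. Multiplying them and using $(r\vee r_\kappa)(r\wedge r_\kappa)=rr_\kappa$, we obtain
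\begin{equation*}
  \frac{r^d}{L(x)^d}\,S^N\le 1-S\le 1-S^N,
\end{equation*}
which rearranges to the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:rates}]
By Proposition~\ref{prop:red} and the substitution $r=tm^{-1/d}$ in~\eqref{eq:Dm}, the quantity to be studied is
\begin{equation}\label{eq:scaled}
  m^{q/d}D_m=\int_U\int_0^{+\infty}S(x,tm^{-1/d})^m\,qt^{q-1}\,\dd t\,\dd\mu_X(x).
\end{equation}

\emph{Pointwise limit.} Fix $x\in U$ and $t>0$. Since $U$ is open and $p_{X'}$ is continuous at $x$, the ball $B(x,tm^{-1/d})$ has $\mu_{X'}$-mass $(v_d\,p_{X'}(x)t^d+\mathrm{o}(1))/m$. Hence
\begin{equation*}
  S(x,tm^{-1/d})^m\longrightarrow\exp\left(-v_d\,p_{X'}(x)t^d\right).
\end{equation*}

\emph{Domination.} Let $m\ge M:=(q+1)m_0$. Lemma~\ref{lem:tail}, followed by Bernoulli's inequality $(1+u/m)^{m/M}\ge1+u/M$ for $u\ge0$, gives
\begin{equation*}
  S(x,tm^{-1/d})^m \le \left(1+\frac{t^d}{mL(x)^d}\right)^{-m/N} \le \left(1+\frac{t^d}{ML(x)^d}\right)^{-M/N}.
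\end{equation*}
Here $M/N=(q+1)/d$. With $t=M^{1/d}L(x)s$, the integral of the right-hand side against $qt^{q-1}\,\dd t\,\dd\mu_X(x)$ equals
\begin{equation*}
  M^{q/d}\ \Exp\left[L(X)^q\right]\int_0^{+\infty}\frac{qs^{q-1}}{(1+s^d)^{(q+1)/d}}\,\dd s.
\end{equation*}
The expectation is finite by Assumption~\ref{ass:mom}, and the integral is finite because its integrand is at most $q(1\wedge s^{-2})$.

By dominated convergence, \eqref{eq:scaled} therefore tends to
\begin{equation*}
  \int_U\int_0^{+\infty}e^{-v_dp_{X'}(x)t^d}\,qt^{q-1}\,\dd t\,\dd\mu_X(x) = \int_U\frac{\Gamma(1+q/d)}{(v_d\,p_{X'}(x))^{q/d}}\,\dd\mu_X(x). \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:k}]
The integer $\ell_m:=\lfloor m/k_m\rfloor$ tends to infinity and is equivalent to $m/k_m$. The expected cost is at most $D_{\ell_m}$ by Proposition~\ref{prop:red}, and Theorem~\ref{theo:rates} gives the limit of $\ell_m^{q/d}D_{\ell_m}$.
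\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:consist}]
By Proposition~\ref{prop:red}, it is enough to show that $D_m\to0$. For $x\in\supp(\mu_X)$ and $r>0$, Assumption~\ref{ass:supp} gives $S(x,r)<1$, so that $S(x,r)^m\to0$. The inequality~\eqref{eq:markov} holds for every $x\in\R^d$ under Assumption~\ref{ass:integ} alone. For $m\ge(q+1)m_0$, it yields
\begin{equation*}
  S(x,r)^m\le 1\wedge\left(\frac{|x|+C}{r}\right)^{q+1}.
\end{equation*}
The integral of this bound against $qr^{q-1}\,\dd r\,\dd\mu_X(x)$ is $(q+1)\Exp[(|X|+C)^q]<+\infty$, so dominated convergence applies to~\eqref{eq:Dm}.
\end{proof}

\subsection{Comments on the proof of Theorem~\ref{theo:rates}}\label{ss:comments}

\subsubsection{Link with the original proof} The integral representation~\eqref{eq:scaled}, the pointwise limit, the use of Markov's inequality for a minimum of $m_0$ points and the exponent $(q+1)m_0$ all appear in~\cite{RT}. What changes is the domination step, which is the bulk of that proof.

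There, the integral is cut at $r=r_\kappa$ and each part receives its own dominating function. In the outer part, $S^m$ is factored into two powers. The first absorbs $m^{q/d}$, through the boundedness of $u^{q/d}e^{-u}$. The second is integrated over three ranges of $r$, with separate cases $|x|\le1$ and $|x|>1$. Lemma~\ref{lem:tail} and Bernoulli's inequality replace all of these steps. They also explain the form of Assumption~\ref{ass:mom}, which is the integrability of the $q$-th power of the only scale in the bound.

\subsubsection{Link with random quantization} The number $D_m$ is the mean distortion of $\mu_X$ by a random grid drawn from $\mu_{X'}$, whose study goes back to Zador~\cite{Zador}. As noted in~\cite{RT}, the limit~\eqref{eq:main} can be found in~\cite[Theorem~9.1]{GL} with uniform integrability as a hypothesis, which leaves the domination step to be done. Among earlier works, the closest in its assumptions is that of Cohort~\cite{Cohort}. He proves laws of large numbers for the distortion under an integrability condition on a negative power of a lower derivative of the law of the grid. We have not compared our estimates with the details of his proofs. Further limit theorems are due to Yukich~\cite{Yukich} and, for NN distances within one sample, to Penrose and Yukich~\cite{PY}.

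\subsubsection{Link with NN matching} Later works on covariate shift also have to control NN distances. Portier, Truquet and Yamane~\cite{PTY} bound their moments through uniform order statistics, for densities bounded below on a compact support. Viel~\cite{Viel} allows unbounded supports, and avoids long distances by censoring the estimator beyond a fixed radius. These works aim at error bounds rather than at the constant in~\eqref{eq:main}. The proof in~\cite{RT} is the only earlier one we know of under the assumptions of Theorem~\ref{theo:rates}.

\subsubsection{Two by-products} The argument gives slightly more than what was stated.

\begin{rk}[Finite samples]
Inserting Lemma~\ref{lem:tail} in~\eqref{eq:Dm} and computing a Beta integral, we get, for every $m>qm_0$,
\begin{equation*}
  D_m\le\Gamma(1+q/d)\,\frac{\Gamma(m/N-q/d)}{\Gamma(m/N)}\,\Exp\left[L(X)^q\right].
\end{equation*}
The ratio of Gamma functions is equivalent to $(N/m)^{q/d}$, so this explicit bound has the correct order.
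\end{rk}

\begin{rk}[Singular training laws]
The density $p_{X'}$ enters only through the mass of balls. Keep Assumption~\ref{ass:integ}, let $\delta>0$ and $r_\kappa>0$, and let $a$, $b$ be positive measurable functions such that, for $\mu_X$-almost every $x$,
\begin{equation*}
  \lim_{r\to0}\frac{\mu_{X'}(B(x,r))}{r^\delta}=a(x), \qquad \inf_{0<r\le r_\kappa}\frac{\mu_{X'}(B(x,r))}{r^\delta}\ge b(x).
\end{equation*}
If $\Exp[(1+|X|^q)\,b(X)^{-q/\delta}]<+\infty$, then $m^{q/\delta}D_m\to\Gamma(1+q/\delta)\,\Exp[a(X)^{-q/\delta}]$. Indeed, after increasing $m_0$ so that $N=\delta m_0\ge1$, the proofs of Lemma~\ref{lem:tail} and Theorem~\ref{theo:rates} apply with $\delta$, $a$ and $b$ in place of $d$, $v_d\,p_{X'}$ and $\kappa v_d\,p_{X'}$.
\end{rk}

\begin{thebibliography}{99}

\bibitem{Cohort} P.~Cohort. Limit theorems for random normalized distortion. \emph{Ann. Appl. Probab.}, 14(1):118--143, 2004.

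\bibitem{GKM} S.~Gadat, T.~Klein, and C.~Marteau. Classification in general finite dimensional spaces with the $k$-nearest neighbor rule. \emph{Ann. Statist.}, 44(3):982--1009, 2016.

\bibitem{GL} S.~Graf and H.~Luschgy. \emph{Foundations of Quantization for Probability Distributions}. Lecture Notes in Mathematics 1730. Springer, 2000.

\bibitem{GKKW} L.~Gy\"orfi, M.~Kohler, A.~Krzy\.zak, and H.~Walk. \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer, 2002.

\bibitem{PY} M.~D. Penrose and J.~E. Yukich. Laws of large numbers and nearest neighbor distances. arXiv:0911.0331, 2009.

\bibitem{PTY} F.~Portier, L.~Truquet, and I.~Yamane. Nearest neighbor sampling for covariate shift adaptation. arXiv:2312.09969, 2023.

\bibitem{RT} J.~Reygner and A.~Touboul. Reweighting samples under covariate shift using a Wasserstein distance criterion. arXiv:2010.09267, 2020. Statement numbers refer to the revised version.

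\bibitem{Viel} S.~Viel. Nearest-neighbour matching on unbounded supports and covariate shift transfer. arXiv:2605.16027, 2026.

\bibitem{Yukich} J.~E. Yukich. Limit theorems for multi-dimensional random quantizers. \emph{Electron. Commun. Probab.}, 13:507--517, 2008.

\bibitem{Zador} P.~L. Zador. \emph{Development and Evaluation of Procedures for Quantizing Multivariate Distributions}. PhD thesis, Stanford University, 1963.

\end{thebibliography}

\end{document}
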